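\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\xs}{x_\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Stable Recovery and Benign Landscapes for Compressed Sensing with Deep Convolutional Generative Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Generative priors used in imaging are typically convolutional, whereas global landscape guarantees cover fully connected random networks and two-layer networks with nonoverlapping filters. We consider a generator $G$ that applies a Gaussian projection to a latent vector in $\R^k$, followed by any number of convolutional ReLU layers. For $y=AG(\xs)+e$ and $f(x)=\frac12|AG(x)-y|^2$, we prove that, with high probability, every nonzero critical point with $f(x)\le f(-x)$ satisfies
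\[
 |x-\xs|\lesssim |e|,
\]
uniformly in $\xs$ and $e$. This holds in two settings. First, the filters may be arbitrary and nonrandom, provided that the network has a nonzero linear Hermite component and the spatial grid has size $\Omega(k)$. Max-pooling and skip connections are allowed, and so are biases when the latent vector is normalized. Second, for Gaussian filters of any size and stride, a number of channels polynomial in the depth and logarithmic in the filter size suffices, independently of $k$, when the first layer has $\Omega(k)$ neurons. In both settings, $O(k\log(eN/k))$ Gaussian measurements suffice at fixed depth, where $N$ is the largest layer width, and a simple iteration converges linearly from every starting point. The key ingredient is a Lipschitz bound on the error carried by the adaptively selected neurons that switch under a perturbation. It allows the randomness of the first layer alone to control the Jacobian of the whole network.
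\end{abstract}

\section{Introduction}
\label{sec:intro}

Compressed sensing with a generative prior asks for a latent vector $\xs\in\R^k$, given
\begin{equation}
 y=AG(\xs)+e\in\R^m .
 \label{eq:obs}
\end{equation}
Here $G$ is a known neural network, $A$ is a measurement matrix, and $e$ is noise. The standard estimator~\cite{bora} minimizes
\begin{equation}
 f(x)=\tfrac12|AG(x)-y|^2 .
 \label{eq:loss}
\end{equation}
For a ReLU network of depth $d$ and width $N$, a global minimizer recovers $G(\xs)$ stably from $O(kd\log N)$ Gaussian measurements~\cite{bora}. The loss is nonconvex and nonsmooth, and network inversion is NP-hard in the worst case~\cite{lei}. Nevertheless, local search works well in practice; see the survey~\cite{scarlett}.

Fully connected Gaussian networks are the benchmark for explaining this success. Hand and Voroninski~\cite{hv} showed that, for sufficiently expansive layers, all nonzero critical points of $f$ lie near $\xs$ or near one negative multiple $-\rho_d\xs$. Comparing $f(x)$ with $f(-x)$ excludes the second region and leads to a convergent algorithm~\cite{hhhv}. We call a landscape \emph{benign} if every nonzero critical point that passes this sign check is within the noise level of $\xs$. The expansion requirement was later reduced to a constant factor~\cite{drz} and then removed~\cite{plugin,cocola}.

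Practical generators have a different structure. In the DCGAN architecture~\cite{radford}, one dense layer maps the latent vector to a spatial feature map, and all later layers are strided convolutions with small overlapping filters. Extending the theory to convolutional layers, biases, max-pooling and more general weights was posed as an open problem in~\cite{hv}. The questions on biases and non-Gaussian weights are repeated in~\cite{cocola}. The closest result is due to Ma, Ayaz and Karaman~\cite{mak}, who treat two Gaussian convolutional layers whose stride equals the filter size; see also~\cite{drz}. In that case the patches do not overlap, and each layer splits into copies of one dense block. Their experiments indicate that neither restriction should be necessary. For deep random convolutional networks, Daniels et al.~\cite{daniels} derive the state evolution of message passing as the number of channels tends to infinity, which does not describe the critical points of \eqref{eq:loss}. We know of no landscape guarantee for deep generators with overlapping filters; see Table~\ref{tab:comparison}.

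\begin{table}[t]
\centering
\caption{Landscape guarantees for ReLU generative priors. Layer $i$ has $n_i$ neurons and $c_i$ channels, and $q$ bounds the side of an input patch. Implied constants depend on the depth and, in the last row, on the filters.}
\label{tab:comparison}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{l >{\raggedright\arraybackslash}X l >{\raggedright\arraybackslash}X}
\toprule
Reference & Weights & Depth & Size requirement\\
\midrule
\cite{hv} & dense Gaussian & any & $n_i\gtrsim n_{i-1}\log n_{i-1}$\\
\cite{drz} & dense Gaussian & any & $n_i\gtrsim n_{i-1}$\\
\cite{cocola} & dense Gaussian & any & $n_i\gtrsim k\log(eN/k)$\\
\midrule
\cite{mak,drz} & Gaussian filters without overlap & $2$ & each block is expansive\\
\midrule
\textbf{This work} & Gaussian projection, then Gaussian filters with any overlap & any & $n_1\gtrsim k$ and $c_i\gtrsim\log(2q)$ (if $n_i\ge n_{i-1}$)\\
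\textbf{This work} & Gaussian projection, then arbitrary nondegenerate filters & any & $n_1\gtrsim k$\\
\bottomrule
\end{tabularx}
\end{table}

What is needed is uniform concentration of the Jacobian $\Lambda_x$ of $G$:
\begin{equation}
 \Lambda_x^*\Lambda_{x'}\approx\E\,\Lambda_x^*\Lambda_{x'}
 \qquad\text{for all }x,x'\neq0 .
 \label{eq:goal}
\end{equation}
Existing proofs proceed one layer at a time, through the weight distribution condition of~\cite{hv} or its range-restricted form~\cite{cocola}. Both routes break down for convolutions. The first condition requires the rows that are active at any nonzero input to form a nearly tight frame. An input supported on one pixel activates only nearby neurons, so the condition is false once the grid is much larger than the filters. The second is proved by a union bound over the latent space, paid for by the randomness of a single layer. A convolutional layer may have far fewer than $k$ parameters.

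We pay for the union bound once, in the first layer, and regard the rest of the network as a fixed map. The obstacle is that $\Lambda_x$ is a discontinuous function of the first layer. It differs from a finite difference of $G$ only through the neurons that switch, and this set depends on $x$ and on all the weights. We show that the error carried by these neurons is bounded by a \emph{Lipschitz} functional of the first layer (Proposition~\ref{prop:switch}). No union bound over sets of neurons and no independence between neurons is then required.

The resulting form of \eqref{eq:goal} has the following consequences.
\begin{itemize}
\item \emph{Stable recovery and a benign landscape:} for any nondegenerate ReLU network placed after a sufficiently wide Gaussian layer, the landscape is benign and a fixed-point iteration converges globally; see Theorem~\ref{thm:main} and Corollaries~\ref{cor:stable} and~\ref{cor:landscape}.
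\item \emph{Arbitrary filters:} for fixed nonrandom filters, these conclusions hold once the grid has $\Omega(k)$ cells; see Theorem~\ref{thm:fixed}.
\item \emph{Gaussian filters:} the landscape described in~\cite{hv} persists at every depth, stride and filter size, with a number of channels independent of $k$ and of the resolution; see Theorem~\ref{thm:gauss}.
\end{itemize}

Section~\ref{sec:prelim} defines the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves the concentration theorem. Section~\ref{sec:landscape} derives recovery and landscape guarantees from it deterministically. Section~\ref{sec:conv} verifies the hypotheses for convolutional networks, and Section~\ref{sec:discussion} describes what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Generator and Measurement Model}

Let $k\ge2$ and $d\ge1$. The latent space $\R^k$ and the measurement space $\R^m$ carry the Euclidean norm $|\cdot|$. Each layer $\R^{n_i}$, $1\le i\le d+1$, carries the \emph{normalized} inner product $\ip z{z'}=n_i^{-1}\sum_jz_jz'_j$, with norm $\|\cdot\|$. Operator norms refer to these norms. Let $\sigma(z)=\sqrt2\max\{z,0\}$ act entrywise, and define
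\begin{equation}
 z_1(g)=g+\beta_1,\qquad
 z_{i+1}(g)=W_{i+1}\sigma(z_i(g))+\beta_{i+1},\qquad
 \Phi=z_{d+1}.
 \label{eq:net}
\end{equation}
The generator is $G(x)=\Phi(W_1x)$. The last matrix $W_{d+1}$ is a linear read-out; it is the identity in~\cite{hv}. We put $N=\max_{i\le d}n_i$ and assume $n_1\ge k$.

\begin{assumption}[Gaussian projection layer]
\label{ass}
The matrix $W_1\in\R^{n_1\times k}$ has independent $\mathcal N(0,1)$ entries and is independent of all other parameters. We work in one of two models.
\begin{itemize}
\item \emph{Homogeneous model:} all $\beta_i$ vanish, the latent domain is $\cX=\R^k$, and $T_x=\R^k$.
\item \emph{Spherical model:} the $\beta_i$ are arbitrary, $\cX=S^{k-1}$, and $T_x=x^\perp$.
\end{itemize}
\end{assumption}

The spherical model reflects the practice of constraining the latent vector to a sphere~\cite{pulse}. In both models $\xs\in\cX$ and $f$ is a function on $\cX$. Gradients on the sphere are tangential. A point is \emph{critical} if the Clarke subdifferential of $f$ there contains zero. This subdifferential is the convex hull of the limits of gradients at nearby points, and any null set of points may be ignored in forming it~\cite[Thm.~2.5.1]{clarke}. Every local minimizer is critical.

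For every $x$, whether or not $G$ is differentiable there, set
\begin{equation}
 \Lambda_x=W_{d+1}D_dW_d\cdots W_2D_1W_1,\qquad
 D_i=\sqrt2\operatorname{diag}\bigl(\mathbf 1\{z_i(W_1x)>0\}\bigr).
 \label{eq:jac}
\end{equation}
The points with a given activation pattern $(D_1,\dots,D_d)$ form a convex polyhedral set, on which $G$ agrees with an affine map with linear part \eqref{eq:jac}. A segment or a great-circle arc changes pattern finitely often. Hence, for such a path $\chi:[0,1]\to\cX$,
\begin{equation}
 G(\chi(1))-G(\chi(0))=\int_0^1\Lambda_{\chi(\theta)}\chi'(\theta)\,d\theta .
 \label{eq:path}
\end{equation}

We call $A$ an \emph{$\varepsilon$-isometry for $G$} if, for all $x,x',u,u'\in\R^k$,
\begin{equation}
 \bigl|\ip{A\Lambda_xu}{A\Lambda_{x'}u'}-\ip{\Lambda_xu}{\Lambda_{x'}u'}\bigr|
 \le\varepsilon\|\Lambda_xu\|\,\|\Lambda_{x'}u'\| .
 \label{eq:iso}
\end{equation}
This is a version of the range restricted isometry condition of~\cite{hv}. It holds trivially for \emph{direct observation}, $A=n_{d+1}^{-1/2}I$. By \emph{Gaussian measurements} we mean that $A$ is independent of $G$ and has independent $\mathcal N(0,1/(mn_{d+1}))$ entries. The next lemma is standard~\cite{bora,hv,cocola}.

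\begin{lemma}[Gaussian measurements]
\label{lem:A}
Let $0<\varepsilon<1$ and $m\ge C\varepsilon^{-2}kd\log(eN/k)$. Then Gaussian measurements are an $\varepsilon$-isometry for $G$ with probability at least $1-2e^{-\varepsilon^2m/C}$.
\end{lemma}

\begin{proof}
Once $D_1,\dots,D_{i-1}$ are fixed, $z_i(W_1x)$ is affine in $x$. By the Sauer--Shelah lemma, there are at most $(eN/k)^k$ choices for $D_i$. Thus $\Lambda_x$ takes at most $(eN/k)^{kd}$ values. The ranges of two of them span a subspace of dimension at most $2k$. On a fixed such subspace, \eqref{eq:iso} fails with probability at most $2e^{-\varepsilon^2m/C}$ when $m\ge Ck/\varepsilon^2$~\cite[Thm.~4.6.1]{vershynin}. A union bound over pairs finishes the proof.
\end{proof}

\subsection{Notation and Network Parameters}

The letter $C$ denotes a positive absolute constant whose value may vary. We write $z_+=\max\{z,0\}$ and $\hat x=x/|x|$. For vectors in a layer, $|z|$ and $z_+$ are taken entrywise. Until Section~\ref{sec:gauss-est}, the map $\Phi$ is fixed, and expectations of quantities involving $G$ are over $W_1$.

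Let $g,h\in\R^{n_1}$ be independent vectors with independent $\mathcal N(0,1)$ entries. Our bounds involve three objects attached to $\Phi$. The first is any number
\begin{equation}
 L\ge\prod_{i=2}^{d+1}\max\{1,\sqrt2\,\|W_i\|\},
 \label{eq:L}
\end{equation}
so that every $z_i$ is $L$-Lipschitz. The second is the \emph{switching modulus}
\begin{equation}
 \omega(t)=\frac1t\sum_{i=1}^d
 \Bigl(\E\bigl\|\bigl(|z_i(g+th)-z_i(g)|-|z_i(g)|\bigr)_+\bigr\|^2\Bigr)^{1/2},
 \qquad 0<t\le1 .
 \label{eq:omega}
\end{equation}
The third is the kernel
\begin{equation}
 \kappa(s)=\E\ip{\Phi(g)}{\Phi(sg+\sqrt{1-s^2}\,h)},\qquad -1\le s\le1,
 \label{eq:kappa}
\end{equation}
a vector-valued analogue of the dual activation of~\cite{dfs}. We put
\begin{equation}
 a=\kappa'(0),\qquad
 b=\begin{cases}\kappa(1)+\kappa'(1)&\text{in the homogeneous model},\\
 \kappa'(1)&\text{in the spherical model}.\end{cases}
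 \label{eq:ab}
\end{equation}
We call $\Phi$ \emph{nondegenerate} if $a>0$. This means that at least one output of $\Phi(g)$ is correlated with at least one coordinate of $g$.

\begin{lemma}[Basic properties]
\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item[(i)] $\kappa(s)=\sum_{j\ge0}a_js^j$ with $a_j\ge0$, $\kappa\in C^1[-1,1]$, and $a=a_1\le b\le2L^2$.
\item[(ii)] For nonzero $x,x'\in\cX$ and $s=\ip{\hat x}{\hat x'}$, let $\cK(x,x')=|x||x'|\kappa(s)$. Then $\E\ip{G(x)}{G(x')}=\cK(x,x')$ and $\E\ip{\Lambda_xu}{G(x')}=\ip{\nabla_x\cK(x,x')}u$ for $u\in T_x$. Here
\begin{equation}
 \nabla_x\cK(x,x')=|x'|\bigl[\kappa(s)\hat x+\kappa'(s)(\hat x'-s\hat x)\bigr],
 \label{eq:gradK}
\end{equation}
with the term $\kappa(s)\hat x$ omitted in the spherical model.
\item[(iii)] $\E\|\Lambda_xu\|^2\le b|u|^2$ for nonzero $x\in\cX$ and $u\in T_x$.
\item[(iv)] $\omega(t)\to0$ as $t\to0$.
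\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a_j$ be the squared $L^2$ norm of the degree-$j$ Hermite component of $\Phi$. The expansion is Mehler's formula~\cite[Ch.~4]{janson}. Since $\Phi$ is $L$-Lipschitz,
\[
 2(\kappa(1)-\kappa(s))=\E\|\Phi(g)-\Phi(sg+\sqrt{1-s^2}\,h)\|^2\le2L^2(1-s).
\]
Letting $s\uparrow1$ gives $\sum_jja_j\le L^2$. In the homogeneous model $\Phi(0)=0$, so also $\kappa(1)\le L^2$.

(ii) The first identity follows from \eqref{eq:kappa} and, in the homogeneous model, from positive homogeneity. For fixed $x\neq0$, the vector $W_1x$ has a density, so it almost surely lies in the interior of an activation region of $\Phi$. Then $\Lambda_x$ is the derivative of $G$ at $x$. Dominated convergence allows differentiation under the expectation.

(iii) We may take $|x|=|u|=1$. If $u\perp x$, dominated convergence gives
\[
 \E\|\Lambda_xu\|^2=\lim_{\theta\to0}\theta^{-2}\,\E\|G(x\cos\theta+u\sin\theta)-G(x)\|^2=\kappa'(1).
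\]
In the homogeneous model $\Lambda_xx=G(x)$, so $\E\|\Lambda_xx\|^2=\kappa(1)$. The Minkowski and Cauchy--Schwarz inequalities then handle general $u$.

(iv) Almost surely, each coordinate of $z_i$ is affine near $g$, and it either vanishes identically near $g$ or is nonzero at $g$. In both cases the corresponding entry in \eqref{eq:omega} is zero for small $t$. After division by $t$, the norm in \eqref{eq:omega} is at most $L\|h\|$, so dominated convergence applies.
\end{proof}

\section{Main Results}
\label{sec:main}

\subsection{Uniform Concentration of the Jacobian}

Our first result assumes no randomness beyond the first layer.

\begin{theorem}[Uniform Jacobian concentration]
\label{thm:main}
Under Assumption~\ref{ass}, suppose that $b>0$, and fix $0<\varepsilon<1$. Set $\tau=\varepsilon b/(110L^2)$, choose $t\in(0,1]$ with $\omega(t)\le\tau$, and put $H=3dL/(t\tau)$. If
\begin{equation}
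 n_1\ge CkH^2\log H,
 \label{eq:width}
\end{equation}
then, with probability at least $1-7\exp(-n_1/(CH^2))$,
\begin{equation}
 \bigl|\ip{\Lambda_xu}{\Lambda_{x'}u'}-\E\ip{\Lambda_xu}{\Lambda_{x'}u'}\bigr|\le\varepsilon b\,|u|\,|u'|
 \label{eq:main}
\end{equation}
for all nonzero $x,x'\in\cX$ and all $u\in T_x$, $u'\in T_{x'}$.
\end{theorem}

The later layers enter only through $d$, $L$, $b$ and $\omega$. Their weights may be shared, sparse or deterministic. For convolutional networks these parameters do not deteriorate as the grid grows, so \eqref{eq:width} is linear in $k$. This order cannot be improved, since $G$ is not injective when $n_1<k$.

\subsection{Stable Recovery and a Benign Landscape}

The next two results are deterministic. Their common hypothesis is
\begin{equation}
 a>0,\qquad\text{\eqref{eq:iso} and \eqref{eq:main} hold for some }\varepsilon\le\Bigl(\frac a{12b}\Bigr)^2 .
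 \label{eq:hyp}
\end{equation}
Let $\xi$ be uniform on $S^{k-1}$, with first coordinate $\xi_1$, and let $P_\xi$ be the orthogonal projection onto $T_\xi$. Define
\begin{equation}
 B=\E_\xi[A\Lambda_\xi P_\xi],\qquad
 \alpha=\E_\xi\bigl[\xi_1\kappa(\xi_1)+(1-\xi_1^2)\kappa'(\xi_1)\bigr],
 \label{eq:B}
\end{equation}
omitting $\xi_1\kappa(\xi_1)$ in the spherical model. Let $\Pi$ map each vector to a nearest point of $\cX$.

\begin{corollary}[Stable recovery]
\label{cor:stable}
Assume \eqref{eq:hyp}. For all $x,x'\in\cX$,
\begin{equation}
 \sqrt{a/2}\,|x-x'|\le|AG(x)-AG(x')|\le4\sqrt b\,|x-x'| .
 \label{eq:bilip}
\end{equation}
Moreover, for every $\xs\in\cX$, every $e$, and every starting point $x_0\in\cX$, the iterates
\begin{equation}
 x_{j+1}=\Pi\bigl(x_j+\alpha^{-1}B^\top(y-AG(x_j))\bigr)
 \label{eq:iter}
\end{equation}
satisfy $|x_j-\xs|\le6^{-j}|x_0-\xs|+10\sqrt b\,|e|/a$.
\end{corollary}

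Using a fixed back-projection in place of the current Jacobian is the idea of the PLUGIn algorithm~\cite{plugin}. The quantities in \eqref{eq:B} do not depend on $y$ and can be estimated in advance by sampling. The proof shows that an error of $1/(24\sqrt b)$ in the operator norm of $\alpha^{-1}B$ still leaves a contraction factor $1/2$.

\begin{corollary}[Benign landscape]
\label{cor:landscape}
Assume \eqref{eq:hyp}. For every $\xs\in\cX$ and every $e$, each nonzero critical point $x$ of $f$ with $f(x)\le f(-x)$ satisfies
\begin{equation}
 |x-\xs|\le36\,\frac{b^{3/2}}{a^2}\,|e| .
 \label{eq:landscape}
\end{equation}
In particular, such a point equals $\xs$ when $e=0$. In the homogeneous model, the origin is not a local minimizer if $|e|<\sqrt{a/2}\,|\xs|$.
\end{corollary}

\subsection{Application to Arbitrary Filters}

Let $\Z_p^\nu$ be a periodic grid of dimension $\nu$. Suppose that layer $i$ has $w_i$ neurons in each cell, so that $n_i=w_ip^\nu$. Suppose also that each bias $\beta_i$ is the same in every cell, and that
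\begin{equation}
 (W_iz)(j)=\sum_{j'\in S}F_{i,j'}\,z(j-j'),\qquad j\in\Z_p^\nu,\quad 2\le i\le d+1 .
 \label{eq:conv}
\end{equation}
Here $S\subset\Z^\nu$ is finite and the filters $F_{i,j'}\in\R^{w_i\times w_{i-1}}$ are arbitrary. Upsampling and transposed convolutions have this form, since a cell may contain several pixels. After the first activation, the identities
\[
 \sqrt2\,z=\sigma(z)-\sigma(-z),\qquad \max\{z,z'\}=z'+\sigma(z-z')/\sqrt2
\]
also express skip connections, leaky ReLUs and max-pooling over a fixed window. We show below that $\kappa$ is the same for all large $p$, so nondegeneracy is a property of the filters and biases.

\begin{theorem}[Arbitrary filters]
\label{thm:fixed}
Fix nondegenerate filters and biases as in \eqref{eq:conv}, and let Assumption~\ref{ass} hold. There is a constant $K$, depending only on the filters and biases, with the following property. Suppose that
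\[
 p^\nu\ge Kk,\qquad m\ge Kk\log(ep^\nu/k),
\]
and that the measurements are Gaussian. Then \eqref{eq:hyp} holds with probability at least $1-7e^{-p^\nu/K}-2e^{-m/K}$. On this event, Corollaries~\ref{cor:stable} and~\ref{cor:landscape} apply with constants $a,b$ independent of $k$, $p$ and $m$.
\end{theorem}

\subsection{Application to Gaussian Filters}
\label{sec:gauss-model}

For random filters we can bound all constants and locate the remaining critical points. We use the homogeneous model. Layer $i\le d$ has $c_i$ channels on the grid $\Z_{p_i}^\nu$, where $p_i=\ell_ip_{i-1}$ for $i\ge2$ and $\ell_i\ge1$ is the stride. For $2\le i\le d$, the map $W_i$ is a transposed convolution:
\begin{equation}
 (W_iz)(\ell_ij+r)=\sum_{j'\in S_{i,r}}F_{i,r,j'}\,z(j-j'),\qquad
 j\in\Z_{p_{i-1}}^\nu,\quad r\in\{0,\dots,\ell_i-1\}^\nu .
 \label{eq:tconv}
\end{equation}
The patches $S_{i,r}\subset\{0,\dots,q-1\}^\nu$ are arbitrary nonempty sets. The matrices $F_{i,r,j'}\in\R^{c_i\times c_{i-1}}$ are independent and have independent $\mathcal N(0,1/(|S_{i,r}|c_{i-1}))$ entries. The read-out $W_{d+1}$ keeps all channels on a fixed set of pixels of density $\gamma_0\in(0,1]$. Thus $\gamma_0=1$ gives the full image, and $\gamma_0<1$ models inpainting. Put
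\[
 c_*=\min_{i\le d}c_i,\qquad \gamma=\gamma_0\prod_{i=2}^d\min\{1,n_i/n_{i-1}\}.
\]
Finally, define the arc-cosine kernel~\cite{chosaul} and its iterates by
\begin{equation}
 \varphi(s)=\frac{\sqrt{1-s^2}+(\pi-\arccos s)s}\pi,\qquad
 \kappa_d=\varphi^{\circ d},\qquad \rho_d=\kappa_d(-1).
 \label{eq:arccos}
\end{equation}
The number $\rho_d$ is the constant that appears in~\cite{hv}.

\begin{theorem}[Gaussian filters]
\label{thm:gauss}
There is an absolute constant $C_0$ such that the following holds. Let $\eta,\delta\in(0,1)$ and $Q=2d/(\eta\delta)$, and suppose that
\begin{equation}
 c_*\ge Q^{C_0}+C_0\log(1/\gamma)+C_0\nu\log(2\nu q),\qquad
 n_1\ge C_0^d\,(Q/\gamma)^{C_0}\,k .
 \label{eq:gauss-size}
\end{equation}
Use either direct observation or $m\ge Q^{C_0}k\log(eN/k)$ Gaussian measurements. Then, with probability at least $1-\delta$:
\begin{enumerate}
\item[(i)] Hypothesis \eqref{eq:hyp} holds, with $a\ge\eta/(34d^4)$ and $b\le16/\delta$.
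\item[(ii)] For every $\xs\neq0$ and every $e$ with $|e|\le Q^{-C_0}|\xs|$, each nonzero critical point $x$ of $f$ satisfies
\[
 |x-\xs|\le Q^{C_0}|e|,\qquad\text{or else}\qquad
 |x+\rho_d\xs|\le\eta|\xs|\ \text{ and }\ f(-x)<f(x).
\]
\end{enumerate}
\end{theorem}

The latent dimension enters \eqref{eq:gauss-size} only through the total size $n_1=c_1p_1^\nu$ of the first layer. This size may come from many channels on a small grid, as in DCGAN, or from few channels on a large grid. The channel counts may decrease with depth. Direct observation with $\gamma_0<1$ gives the extension to deep networks and overlapping filters anticipated in~\cite{mak}, for generators that begin with a dense layer.

\section{Proof of the Jacobian Concentration Theorem}
\label{sec:proof}

\subsection{Proof Overview}

We compare $\Lambda_xu$ with the finite difference $\Delta_t(W_1x,W_1u)$, where
\[
 \Delta_t(g,h)=\frac{\Phi(g+th)-\Phi(g)}t .
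\]
The step $t$ is fixed and does not shrink with the dimension. The finite difference is a Lipschitz function of $W_1$, so it is governed by Gaussian concentration. The comparison error comes from the neurons that change sign between $x$ and $x+tu$. We bound it by
\begin{equation}
 R_t(g,h)=\frac1t\sum_{i=1}^d\bigl\|\bigl(|z_i(g+th)-z_i(g)|-|z_i(g)|\bigr)_+\bigr\| ,
 \label{eq:R}
\end{equation}
which is also Lipschitz and has mean at most $\omega(t)$ for orthonormal $x,u$. One net argument then treats both quantities.

Continuous surrogates for the activation indicator are used within a single random layer in~\cite{hv,drz}. Sign changes under perturbation are counted in~\cite{als} for dense Gaussian networks. Those arguments use independence of the rows, which \eqref{eq:R} does not need.

\subsection{Key Ingredient: A Lipschitz Bound for the Switching Neurons}

\begin{proposition}[Switching bound]
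\label{prop:switch}
For every matrix $W_1$, all $x,u\in\R^k$ and $0<t\le1$,
\begin{equation}
 \|\Lambda_xu-\Delta_t(W_1x,W_1u)\|\le L\,R_t(W_1x,W_1u).
 \label{eq:switch}
\end{equation}
Moreover, with $M=3dL/t$, both $|R_t(g,h)-R_t(g',h')|$ and $\|\Delta_t(g,h)-\Delta_t(g',h')\|$ are at most $M(\|g-g'\|+\|h-h'\|)$.
\end{proposition}

\begin{proof}
For real numbers $z,z'$,
\begin{equation}
 \bigl|\sigma(z')-\sigma(z)-\sqrt2\,\mathbf 1\{z>0\}(z'-z)\bigr|\le\sqrt2\,\bigl(|z'-z|-|z|\bigr)_+ .
 \label{eq:scalar}
\end{equation}
Indeed, the left side vanishes if both numbers are positive or both are nonpositive. Otherwise it equals $\sqrt2|z'|$, and $|z'|=|z'-z|-|z|$.

Write $z_i=z_i(W_1x)$ and $z_i'=z_i(W_1(x+tu))$. Let $v_1=W_1u$ and $v_{i+1}=W_{i+1}D_iv_i$, so that $v_{d+1}=\Lambda_xu$. The errors $E_i=z_i'-z_i-tv_i$ satisfy $E_1=0$ and
\[
 E_{i+1}=W_{i+1}\bigl[\sigma(z_i')-\sigma(z_i)-D_i(z_i'-z_i)+D_iE_i\bigr].
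\]
By \eqref{eq:scalar},
\[
 \|E_{i+1}\|\le\sqrt2\,\|W_{i+1}\|\Bigl(\bigl\|(|z_i'-z_i|-|z_i|)_+\bigr\|+\|E_i\|\Bigr).
\]
Iterating, using \eqref{eq:L} and dividing by $t$ gives \eqref{eq:switch}.

Each $z_i$ is $L$-Lipschitz, and the entrywise maps $|\cdot|$ and $(\cdot)_+$ are $1$-Lipschitz. Hence each of the $d$ norms in \eqref{eq:R} changes by at most $3L\|g-g'\|+tL\|h-h'\|$. Similarly, $t\Delta_t$ changes by at most $2L\|g-g'\|+tL\|h-h'\|$.
\end{proof}

\subsection{Proof of the Main Theorem}

We use two standard facts. First, if $Y$ is a $\lambda$-Lipschitz function of a standard Gaussian vector, then $\operatorname{Var}Y\le\lambda^2$ and $\Prob\{|Y-\E Y|>s\}\le2e^{-s^2/(2\lambda^2)}$~\cite[Thms.~3.20 and~5.6]{blm}. Second, the largest singular value of $W_1$ exceeds $\sqrt{n_1}+\sqrt k+s$ with probability at most $e^{-s^2/2}$~\cite[Sec.~7.3]{vershynin}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
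Let $\mathcal P$ be the set of orthonormal pairs $(x,u)$ in $\R^k$. In the homogeneous model we add the pairs $(x,x)$ with $|x|=1$. For orthonormal pairs, $W_1x$ and $W_1u$ are independent standard Gaussian vectors. For the added pairs, $R_t(W_1x,W_1x)=0$ by homogeneity, since $t\le1$. Minkowski's inequality therefore gives
\begin{equation}
 \bigl(\E R_t(W_1x,W_1u)^2\bigr)^{1/2}\le\omega(t)\le\tau
 \qquad\text{for all }(x,u)\in\mathcal P .
 \label{eq:meanR}
\end{equation}

\paragraph{Concentration on a net}
For $\zeta=(x,u,x',u')\in\mathcal P^2$, abbreviate $\Delta=\Delta_t(W_1x,W_1u)$ and $\Delta'=\Delta_t(W_1x',W_1u')$. Let $Y(\zeta)$ be any one of
\[
 Y_0(\zeta)=R_t(W_1x,W_1u),\qquad Y_\pm(\zeta)=\|\Delta\pm\Delta'\|,
\]
and put $\overline Y=(\E Y^2)^{1/2}$. By Proposition~\ref{prop:switch}, $Y(\zeta)$ is $4M/\sqrt{n_1}$-Lipschitz as a function of the entries of $W_1$. Since $M/\tau=H$, condition \eqref{eq:width} gives $|\overline Y-\E Y|\le4M/\sqrt{n_1}\le\tau/2$. Hence
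\[
 \Prob\{|Y(\zeta)-\overline Y(\zeta)|>\tau\}\le2\exp\bigl(-n_1/(128H^2)\bigr).
\]
The set $\mathcal P^2$ lies in a ball of radius $2$ in $\R^{4k}$, so it contains a $1/H$-net with at most $(1+4H)^{4k}$ points. By \eqref{eq:width} and a union bound, the following event has the probability stated in the theorem: all three deviations are at most $\tau$ on the net, and $\|W_1v\|\le2|v|$ for all $v\in\R^k$.

On this event, $Y$ is $4M$-Lipschitz in $\zeta$. Also, $\overline Y$ is $2M$-Lipschitz because $\E\|W_1v\|^2=|v|^2$. Consequently,
\begin{equation}
 \sup_{\zeta\in\mathcal P^2}|Y(\zeta)-\overline Y(\zeta)|\le7\tau .
 \label{eq:unif}
\end{equation}

\paragraph{Comparison with the Jacobian}
The vectors $\Lambda_xu$, $\Lambda_{x'}u'$, $\Delta$ and $\Delta'$ have norm at most $2L$ on our event, and $L^2$ norm at most $L$. Equations \eqref{eq:switch}, \eqref{eq:meanR} and \eqref{eq:unif} give $\|\Lambda_xu-\Delta\|\le8L\tau$ and $(\E\|\Lambda_xu-\Delta\|^2)^{1/2}\le L\tau$. The same bounds hold for the primed vectors. Thus
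\begin{align*}
 |\ip{\Lambda_xu}{\Lambda_{x'}u'}-\ip\Delta{\Delta'}|&\le32L^2\tau,\\
 |\E\ip{\Lambda_xu}{\Lambda_{x'}u'}-\E\ip\Delta{\Delta'}|&\le2L^2\tau .
\end{align*}
Moreover, $|Y_\pm^2-\overline Y_\pm^2|\le7\tau\cdot6L$ and $4\ip\Delta{\Delta'}=Y_+^2-Y_-^2$, so
\[
 |\ip\Delta{\Delta'}-\E\ip\Delta{\Delta'}|\le21L\tau .
\]
Since $L\ge1$, the left side of \eqref{eq:main} is at most $55L^2\tau=\varepsilon b/2$ on $\mathcal P^2$. This settles the spherical model.

In the homogeneous model, $\Lambda_x=\Lambda_{\hat x}$. Every unit vector $u$ is a combination of $\hat x$ and a unit vector orthogonal to $x$, with coefficients of absolute sum at most $\sqrt2$. Expanding $u$ and $u'$ in this way costs a factor $2$ and proves \eqref{eq:main}.
\end{proof}

\section{From Concentration to Recovery and a Benign Landscape}
\label{sec:landscape}

Throughout this section we assume \eqref{eq:hyp}. As in~\cite{hv}, we compare $f$ with a population loss. The comparison error will be proportional to $|x-\xs|$, so no separate local analysis near $\xs$ is needed.

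\subsection{Estimates in the Measurement Space}

Lemma~\ref{lem:basic}(iii) and \eqref{eq:main} give $\|\Lambda_xu\|^2\le2b|u|^2$ for $x\neq0$ and $u\in T_x$. Together with \eqref{eq:iso}, this yields
\begin{equation}
 |A\Lambda_xu|\le2\sqrt b\,|u|,\qquad
 \bigl|\ip{A\Lambda_xu}{A\Lambda_{x'}u'}-\E\ip{\Lambda_xu}{\Lambda_{x'}u'}\bigr|\le3\varepsilon b|u||u'| .
 \label{eq:m0}
\end{equation}
Any $x_1,x_2\in\cX$ are joined in $\cX$ by a segment or arc of length at most $2|x_1-x_2|$. Put $G_{12}=G(x_1)-G(x_2)$ and $G_{34}=G(x_3)-G(x_4)$. Integrating \eqref{eq:m0} by means of \eqref{eq:path} gives
\begin{align}
 |AG_{12}|&\le4\sqrt b\,|x_1-x_2|,\label{eq:m1}\\
 \bigl|\ip{A\Lambda_xu}{AG_{12}}-\E\ip{\Lambda_xu}{G_{12}}\bigr|&\le6\varepsilon b\,|u|\,|x_1-x_2|,\label{eq:m2}\\
 \bigl|\ip{AG_{12}}{AG_{34}}-\E\ip{G_{12}}{G_{34}}\bigr|&\le12\varepsilon b\,|x_1-x_2|\,|x_3-x_4| .\label{eq:m3}
\end{align}

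\begin{proof}[Proof of Corollary~\ref{cor:stable}]
With $s=\ip{\hat x}{\hat x'}$, taken to be zero if one of the points vanishes, Lemma~\ref{lem:basic} gives
\[
 \E\|G(x)-G(x')\|^2=\sum_ja_j\bigl(|x|^2+|x'|^2-2|x||x'|s^j\bigr)\ge a|x-x'|^2 .
\]
Since $12\varepsilon b\le a/2$, \eqref{eq:bilip} follows from \eqref{eq:m3} and \eqref{eq:m1}.

By \eqref{eq:gradK} and rotation invariance, $\E_\xi\nabla_\xi\cK(\xi,x)=\alpha x$. Expand $\kappa$ in the definition of $\alpha$. Terms of even degree vanish by symmetry, and terms of odd degree are nonnegative. Keeping the linear term gives $\alpha\ge a(1-1/k)\ge a/2$. Now apply \eqref{eq:m2} with base point $\xi$ and average over $\xi$:
\[
 \bigl|B^\top A(G(x)-G(\xs))-\alpha(x-\xs)\bigr|\le6\varepsilon b\,|x-\xs| .
\]
Also $\|B\|\le2\sqrt b$, and $\Pi$ at most doubles the distance to $\xs$. Therefore
\[
 |x_{j+1}-\xs|\le\frac4a\bigl(6\varepsilon b|x_j-\xs|+2\sqrt b\,|e|\bigr)
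 \le\frac16|x_j-\xs|+\frac{8\sqrt b}a|e| .
\]
Summing the geometric series completes the proof.
\end{proof}

\subsection{The Population Loss}

Let $\bar f(x)=\frac12\E\|G(x)-G(\xs)\|^2$. For $x\neq0$, write $r=|x|$ and $s=\ip{\hat x}{\hat x_\star}$. By \eqref{eq:gradK},
\begin{equation}
 \nabla\bar f(x)=\bigl(\kappa(1)r-|\xs|\kappa(s)\bigr)\hat x-|\xs|\,\kappa'(s)(\hat x_\star-s\hat x).
 \label{eq:gradF}
\end{equation}
The two terms are orthogonal, and the first is absent in the spherical model. If $\xs=0$, then $\nabla\bar f(x)=\kappa(1)x$. The role of the sign of $\kappa'$ was observed in~\cite{sunlayer} for an infinitely wide layer on the sphere. We need a quantitative form.

\begin{lemma}[Population gradient]
\label{lem:pop}
Let $|\xs|=1$, $s>-1$ and $\kappa'(s)\ge\mu>0$. Then
\[
 |\nabla\bar f(x)|\ge\frac{a\mu\sqrt{1+s}}{3b}\,|x-\xs| .
\]
\end{lemma}

\begin{proof}
Put $P=|\nabla\bar f(x)|$ and $T=\sqrt2P/(\mu\sqrt{1+s})$. The second term of \eqref{eq:gradF} gives $\mu\sqrt{1-s^2}\le P$. Hence
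\[
 1-s\le\sqrt{2(1-s)}=|\hat x-\xs|\le T .
\]
This suffices in the spherical model, since $a\le b$. In the homogeneous model, the first term of \eqref{eq:gradF} gives
\[
 \kappa(1)|r-1|\le P+\kappa(1)-\kappa(s)\le P+\kappa'(1)T .
\]
Thus $|x-\xs|\le|r-1|+T\le(P+bT)/\kappa(1)$. We have $\kappa(1)\ge a$, and $P\le bT$ because $\mu\le b$. Therefore $|x-\xs|\le2bT/a$, which implies the claim.
\end{proof}

\subsection{Critical Points of the Empirical Loss}

\begin{lemma}[Consequences of criticality]
\label{lem:crit}
Every nonzero critical point $x$ of $f$ satisfies
\begin{align}
 |\nabla\bar f(x)|&\le6\varepsilon b\,|x-\xs|+2\sqrt b\,|e|,\label{eq:c1}\\
 |x|&\le1.1\,|\xs|+2.1\sqrt b\,|e|/a .\label{eq:c2}
\end{align}
If $|\xs|=1$ and $|e|<a^2/(16b^{3/2})$, then $|x|\le2$. If, in addition, $s<-a/(2b)$, then $f(-x)<f(x)$.
\end{lemma}

\begin{proof}
At almost every $x'\in\cX$ the activation pattern is locally constant. At such a point, $\ip{\nabla f(x')}u=\ip{A\Lambda_{x'}u}{AG(x')-y}$ for $u\in T_{x'}$. Lemma~\ref{lem:basic}(ii), \eqref{eq:m0} and \eqref{eq:m2} give
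\[
 |\nabla f(x')-\nabla\bar f(x')|\le6\varepsilon b|x'-\xs|+2\sqrt b\,|e| .
\]
Since $\nabla\bar f$ is continuous at $x$, this bound passes to limits as $x'\to x$ and to convex combinations of them. This proves \eqref{eq:c1}.

The bound \eqref{eq:c2} is trivial on the sphere. In the homogeneous model, use the first term of \eqref{eq:gradF}, together with $|\kappa(s)|\le\kappa(1)$ and $6\varepsilon b\le a/24\le\kappa(1)/24$. We obtain
\[
 r-|\xs|\le\frac{r+|\xs|}{24}+\frac{2\sqrt b\,|e|}a,
\]
which gives \eqref{eq:c2}. Under the stated noise bound it follows that $r\le2$.

For the last assertion, write
\[
 f(x)-f(-x)=\Bigl\langle A\bigl(G(x)-G(-x)\bigr),\ \tfrac12\textstyle\sum_\pm A\bigl(G(\pm x)-G(\xs)\bigr)-e\Bigr\rangle .
\]
We have $|{\pm x}-\xs|\le3$. By \eqref{eq:m1} and \eqref{eq:m3}, this quantity differs from $\bar f(x)-\bar f(-x)$ by at most $r(72\varepsilon b+8\sqrt b|e|)<ra^2/b$. On the other hand,
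\[
 \bar f(x)-\bar f(-x)=r\bigl(\kappa(-s)-\kappa(s)\bigr)=2r\sum_{j\text{ odd}}a_j|s|^j\ge2ra|s|>\frac{ra^2}b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:landscape}]
If $|e|\ge a^2|\xs|/(16b^{3/2})$, then \eqref{eq:c2} gives
\[
 |x-\xs|\le2.1|\xs|+2.1\sqrt b\,|e|/a\le36\,b^{3/2}|e|/a^2 .
\]
Otherwise $\xs\neq0$. In the homogeneous model we rescale $x$, $\xs$ and $e$ together, so in both models we may assume $|\xs|=1$. Since $f(x)\le f(-x)$, Lemma~\ref{lem:crit} gives $s\ge-a/(2b)\ge-1/2$. If $s\ge0$, then $\kappa'(s)\ge a$. If $s<0$, then
\[
 \kappa'(s)\ge a-|s|\sum_{j\ge2}ja_j\ge a-|s|b\ge a/2 .
\]
Lemma~\ref{lem:pop} with $\mu=a/2$ and \eqref{eq:c1} now give
\[
 \frac{a^2}{9b}|x-\xs|\le|\nabla\bar f(x)|\le\frac{a^2}{18b}|x-\xs|+2\sqrt b\,|e| ,
\]
which is \eqref{eq:landscape}.

In the homogeneous model, the right derivative of $\theta\mapsto f(\theta\xs)$ at zero is $-\ip{AG(\xs)}{AG(\xs)+e}$. By \eqref{eq:bilip}, it is negative when $|e|<\sqrt{a/2}\,|\xs|$.
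\end{proof}

\section{Proofs for Convolutional Generators}
\label{sec:conv}

\subsection{Arbitrary Filters}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Translations are isometries, so $\|W_i\|\le\sum_{j'\in S}\|F_{i,j'}\|$, with normalized norms on the spaces $\R^{w_i}$. Thus one value of $L$ works for all $p$.

There is a radius $R$, depending only on $S$ and $d$, such that the part of $z_i(g)$ in cell $j$ is a fixed function of the values of $g$ on the cells $j+[-R,R]^\nu$. For $p>2R$ these cells are distinct. Every cell then makes the same contribution to the expectations in \eqref{eq:omega} and \eqref{eq:kappa}, and this contribution does not depend on $p$. Since the norms are normalized, $\omega$, $\kappa$, $a$ and $b$ are the same for all $p>2R$.

Take $\varepsilon=(a/(12b))^2$. By Lemma~\ref{lem:basic}(iv), some $t$ satisfies $\omega(t)\le\tau$, and the resulting $H$ is independent of $p$ and $k$. Since $n_1=w_1p^\nu$ and $N\le p^\nu\max_iw_i$, Theorem~\ref{thm:main} and Lemma~\ref{lem:A} apply for sufficiently large $K$.
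\end{proof}

\subsection{Estimates for Gaussian Filters}
\label{sec:gauss-est}

In the model of Section~\ref{sec:gauss-model}, the objects $\kappa$, $b$ and $\omega$ are random through the filters. From now on $\E$ also averages over the filters. Only two latent points are involved in each estimate below, which is why the number of channels need not grow with $k$. The kernel approximation \eqref{eq:e-kernel} is in the spirit of~\cite{dfs}.

\begin{lemma}[Operator norms]
\label{lem:norm}
With probability at least $1-4d(7\nu q)^\nu e^{-c_*}$, one may take $L=C^d\gamma^{-1/2}$ in \eqref{eq:L}.
\end{lemma}

\begin{proof}
Fix $2\le i\le d$. For $\theta\in\R^\nu$, stack the matrices $\sum_{j'\in S_{i,r}}F_{i,r,j'}e^{-\mathrm i\ip{j'}\theta}$ over $r$ to form an $\ell_i^\nu c_i\times c_{i-1}$ matrix $\widehat F(\theta)$. By the Fourier transform, the largest singular value of $W_i$ is at most the supremum over $\theta$ of that of $\widehat F(\theta)$.

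The real and imaginary parts of $\widehat F(\theta)$ each have independent centered Gaussian entries of variance at most $1/c_{i-1}$. By~\cite[Thm.~4.4.5]{vershynin}, outside an event of probability $4e^{-c_i}$, the largest singular value of $\widehat F(\theta)$ is at most
\[
 C\,\frac{\sqrt{\ell_i^\nu c_i}+\sqrt{c_{i-1}}}{\sqrt{c_{i-1}}}=C\bigl(\sqrt{n_i/n_{i-1}}+1\bigr).
\]
The trigonometric polynomial $\widehat F$ has degree less than $q$ in each variable. By Bernstein's inequality, its supremum norm is at most twice its maximum on a uniform grid of $(7\nu q)^\nu$ points. A union bound and the normalization of the norms give $\|W_i\|\le C(1+\sqrt{n_{i-1}/n_i})$. Finally, $\|W_{d+1}\|=\gamma_0^{-1/2}$.
\end{proof}

\begin{proposition}[Kernel and switching modulus]
\label{prop:annealed}
If $c_*\ge5d$, then, for all $s\in[-1,1]$ and $t\in(0,1]$,
\begin{align}
 \E|\kappa(s)-\kappa_d(s)|&\le Cd^{3/2}c_*^{-1/2},\label{eq:e-kernel}\\
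 \E\,b&\le2,\label{eq:e-b}\\
 \E\,\omega(t)&\le C^d\bigl(t+e^{-c_*/48}\bigr)^{1/4}.\label{eq:e-omega}
\end{align}
\end{proposition}

\begin{proof}
Fix latent points $x,x'$ with $|x|=1$. For a neuron in layer $i\le d$, let $(z,z')$ be its preactivations at $x$ and $x'$. For a pixel in layer $i$, let $\Gamma_i$ be the $2\times2$ Gram matrix obtained by averaging the products of $(\sigma(z),\sigma(z'))$ over its $c_i$ channels. We suppress the pixel from the notation, and all bounds below are uniform over pixels.

Different channels use different rows of the filters. Hence, given the earlier layers, the $c_i$ pairs $(z,z')$ at one pixel are independent centered Gaussian vectors with a common covariance $\Sigma_i$. For $i=1$, this is the Gram matrix of $x,x'$. For $i\ge2$, it is the average of $\Gamma_{i-1}$ over the input patch. We use no independence between pixels. In particular,
\begin{equation}
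 \Gamma_i^{11}=\Sigma_i^{11}Y_i
 \label{eq:mult}
\end{equation}
in conditional distribution. Here $Y_i$ is independent of the earlier layers and is an average of $c_i$ independent copies of $\sigma(Z)^2$, with $Z\sim\mathcal N(0,1)$. Note that $\E\sigma(Z)^2=1$ and $\E\sigma(Z)^4=6$.

\paragraph{The kernel}
Let $|x'|=1$ and $\ip x{x'}=s$. By \eqref{eq:mult} and convexity, the diagonal entries of $\Sigma_i$ have mean one and second moment at most $(1+5/c_*)^d\le1+10d/c_*$. The variable $J_i=(\Sigma_i^{11}\Sigma_i^{22})^{1/2}$ lies between these entries. Hence $\|J_i-1\|_{L^2}\le2\sqrt{10d/c_*}$ and $\E J_i^2\le3$.

The function $\varphi$ is the kernel of $\sigma$~\cite{chosaul}. Given the earlier layers, $\Gamma_i^{12}$ therefore has mean $J_i\varphi(\Sigma_i^{12}/J_i)$, interpreted as zero if $J_i=0$. Its conditional variance is at most $6J_i^2/c_*$. Put $s_i=\varphi^{\circ i}(s)$. Since $\varphi$ is $1$-Lipschitz and bounded by one,
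\[
 \bigl|J_i\varphi(\Sigma_i^{12}/J_i)-s_i\bigr|
 \le|\Sigma_i^{12}-J_is_{i-1}|+|J_i-1|
 \le|\Sigma_i^{12}-s_{i-1}|+2|J_i-1| .
\]
Thus the maximum over pixels of $\|\Gamma_i^{12}-s_i\|_{L^2}$ increases by at most $C\sqrt{d/c_*}$ per layer. The value $\kappa(s)$ is the average of $\Gamma_d^{12}$ over $W_1$ and the observed pixels. This proves \eqref{eq:e-kernel}, and it also shows that $\E\kappa(1)=1$.

\paragraph{The derivative at one}
For all real $z,z'$,
\[
 (\sigma(z)-\sigma(z'))^2+(\sigma(-z)-\sigma(-z'))^2\le2(z-z')^2 .
\]
The preactivation pair is symmetric in distribution. By induction over the layers, every neuron therefore satisfies
\begin{equation}
 \E(\sigma(z)-\sigma(z'))^2\le\E(z-z')^2\le|x-x'|^2 .
 \label{eq:nonexp}
\end{equation}
It follows that $\E[\kappa(1)-\kappa(s)]\le1-s$. Fatou's lemma gives $\E\kappa'(1)\le1$, which proves \eqref{eq:e-b}.

\paragraph{The switching modulus}
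Let $x'=x+tu$, with $u$ a unit vector orthogonal to $x$. At a neuron of layer $i$, put $v=z'-z$. By Cauchy--Schwarz,
\begin{equation}
 \E(|v|-|z|)_+^2\le(\E v^4)^{1/2}\,\Prob\{|z|\le|v|\}^{1/2}.
 \label{eq:cs}
\end{equation}
Let $U$ and $V=\Sigma_i^{11}$ be the conditional variances of $v$ and $z$. By \eqref{eq:nonexp}, $\E U\le t^2$. Also $\E v^4=3\E U^2$. For $i\ge2$, the variable $U$ is an average of squared activation differences in layer $i-1$, and $\sigma$ is $\sqrt2$-Lipschitz. Induction gives $\E v^4\le12^it^4$.

Conditionally, write $z=\ip Zw$ and $v=\ip Z{w'}$, where $Z$ is now standard Gaussian in $\R^2$, $|w|^2=V$ and $|w'|^2=U$. The event $|z|\le|v|$ means that $\ip Z{w+w'}\ip Z{w-w'}\le0$. If $U<V$, its conditional probability is
\[
 \frac{\angle(w+w',w-w')}\pi\le\frac2\pi\arcsin\sqrt{U/V}\le\sqrt{U/V}.
\]
The final bound is trivially valid when $U\ge V>0$. Therefore
\begin{equation}
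 \Prob\{|z|\le|v|\}\le\Prob\{V\le2^{-i}\}+2^{i/2}t .
 \label{eq:flip}
\end{equation}

To bound the first term, note that $\E e^{-\lambda X}\le e^{-\lambda+3\lambda^2}$ for $\lambda\ge0$ whenever $X\ge0$, $\E X=1$ and $\E X^2=6$. Taking $\lambda=1/12$ gives $\Prob\{Y_i<1/2\}\le e^{-c_*/48}$. By \eqref{eq:mult},
\[
 \E(1-2^i\Gamma_i^{11})_+\le e^{-c_*/48}+\E(1-2^{i-1}\Sigma_i^{11})_+ .
\]
The function $(1-\cdot)_+$ is convex, so this bound survives averaging over a patch. Since $\Sigma_1^{11}=1$, induction gives $\E(1-2^{i-1}V)_+\le de^{-c_*/48}$. Hence $\Prob\{V\le2^{-i}\}\le2de^{-c_*/48}$.

Insert these bounds into \eqref{eq:flip} and \eqref{eq:cs}, and average over neurons. Jensen's inequality in \eqref{eq:omega} then gives
\[
 \E\,\omega(t)\le d\,12^{d/4}\bigl(2de^{-c_*/48}+2^{d/2}t\bigr)^{1/4},
\]
which implies \eqref{eq:e-omega}.
\end{proof}

The last estimate concerns the limiting kernel. Bounds of this type appear in~\cite{hv}; we include a short proof.

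\begin{lemma}[The limiting kernel]
\label{lem:limit}
The function $\kappa_d$ is a power series with nonnegative coefficients, $\kappa_d(1)=\kappa_d'(1)=1$, and $\kappa_d'(s)\ge\sqrt{1+s}/(3d^4)$ on $[-1,1]$.
\end{lemma}

\begin{proof}
The first two properties hold for $\varphi$ and are preserved under composition. Let $\theta_i=\arccos\varphi^{\circ i}(s)$. This sequence is nonincreasing, and $\theta_1\le\pi/2$ because $\varphi\ge0$. For $i\ge1$,
\[
 \theta_i(\theta_i-\theta_{i+1})\ge\cos\theta_{i+1}-\cos\theta_i
 =\frac{\sin\theta_i-\theta_i\cos\theta_i}\pi\ge\frac{\theta_i^3}{4\pi}.
\]
For $s<1$ this gives $1/\theta_{i+1}\ge1/\theta_i+1/(4\pi)$. Hence $\theta_i\le4\pi/(i+7)$, and
\[
 \varphi'(\cos\theta_i)=1-\frac{\theta_i}\pi\ge\frac{i+3}{i+7}\ge\Bigl(\frac i{i+1}\Bigr)^4 .
\]
The chain rule gives $\kappa_d'(s)\ge d^{-4}\varphi'(s)$. Finally, $\varphi'(s)=\arccos(-s)/\pi\ge\sqrt{1+s}/3$.
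\end{proof}

\subsection{The Landscape for Gaussian Filters}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
In this proof the constants $C$ do not depend on $C_0$, which is chosen last. Set
\[
 \lambda=\frac{\eta^2}{32},\quad
 \mu=\frac{\sqrt\lambda}{6d^4},\quad
 h_0=\frac{\mu\delta\lambda}{17},\quad
 \upsilon=\frac{\mu h_0}4,\quad
 \varepsilon=\frac{\mu^2\sqrt\lambda}{144\,(16/\delta)^2}.
\]
All five numbers lie in $[Q^{-C},1)$.

\paragraph{A good event for the filters}
By Lemma~\ref{lem:norm} and \eqref{eq:gauss-size}, we may take $L=C^d\gamma^{-1/2}$, except with probability $\delta/8$. By \eqref{eq:e-b}, we have $b\le16/\delta$, except with probability $\delta/8$. In that case $\psi=\kappa-\kappa_d$ is $17/\delta$-Lipschitz on $[-1,1]$.

Apply \eqref{eq:e-kernel} and Markov's inequality on a grid of spacing at most $\upsilon\delta/34$. The probability that $|\psi|>\upsilon/2$ somewhere on the grid is at most $Cd^{3/2}/(\upsilon^2\delta\sqrt{c_*})\le\delta/8$. Outside these exceptional events,
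\begin{equation}
 \sup_{|s|\le1}|\kappa(s)-\kappa_d(s)|\le\upsilon .
 \label{eq:sup}
\end{equation}

Put $\tau_0=\varepsilon\mu/(110L^2)$, which is at least $C^{-d}(\gamma/Q)^C$. By \eqref{eq:e-omega} and \eqref{eq:gauss-size}, there is a deterministic $t\in(0,1]$ with $1/t\le C^d(Q/\gamma)^C$ and $\E\omega(t)\le\delta\tau_0/8$. Thus $\omega(t)\le\tau_0$, except with probability $\delta/8$. We now condition on filters with all these properties, an event of probability at least $1-\delta/2$.

\paragraph{Monotonicity of the kernel}
Since $(j-1)|s|^{j-2}\le1/(1-|s|)$ for $j\ge2$, we have $|\kappa''(s)|\le\kappa'(1)/(1-|s|)$. The same bound holds for $\kappa_d$. Hence $|\psi''|\le17/(\delta\lambda)$ on $[-1+\lambda,1/2]$. For $s\in[-1+\lambda,0]$, Taylor's formula with step $h_0$ and \eqref{eq:sup} give
\[
 |\psi'(s)|\le\frac{2\upsilon}{h_0}+\frac{17h_0}{2\delta\lambda}=\mu .
\]
On this interval $\kappa_d'\ge2\mu$ by Lemma~\ref{lem:limit}. Since $\kappa'$ is nondecreasing on $[0,1]$, we obtain
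\begin{equation}
 \kappa'(s)\ge\mu\qquad\text{for all }s\in[-1+\lambda,1].
 \label{eq:mono}
\end{equation}
In particular, $b\ge a\ge\mu\ge\eta/(34d^4)$, and $\varepsilon\le(a/(12b))^2$.

\paragraph{Concentration}
The number $\tau$ in Theorem~\ref{thm:main} is at least $\tau_0$. Therefore $\omega(t)\le\tau$ and $H\le C^d(Q/\gamma)^C$. For large $C_0$, condition \eqref{eq:gauss-size} ensures that \eqref{eq:main} fails with probability at most $\delta/4$. By Lemma~\ref{lem:A}, the same is true of \eqref{eq:iso}. This proves~(i).

\paragraph{Location of the critical points}
By homogeneity, assume $|\xs|=1$. For large $C_0$, the noise bound implies $|e|<a^2/(16b^{3/2})$ and $2\sqrt b|e|\le\lambda$. Let $x\neq0$ be critical, with $r=|x|\le2$ and $s=\ip{\hat x}\xs$.

Suppose first that $s\ge-1+\lambda$. Lemma~\ref{lem:pop}, \eqref{eq:mono} and \eqref{eq:c1} give
\[
 \frac{\mu^2\sqrt\lambda}{3b}|x-\xs|\le6\varepsilon b|x-\xs|+2\sqrt b\,|e| .
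\]
Since $6\varepsilon b\le\mu^2\sqrt\lambda/(6b)$, we conclude that $|x-\xs|\le Q^C|e|$.

Suppose now that $s<-1+\lambda$. Then $s<-1/2\le-a/(2b)$, so $f(-x)<f(x)$ by Lemma~\ref{lem:crit}. The first term of \eqref{eq:gradF} and \eqref{eq:c1} give
\[
 |\kappa(1)r-\kappa(s)|\le18\varepsilon b+2\sqrt b\,|e|\le2\lambda .
\]
By \eqref{eq:sup}, $|\kappa(1)-1|\le\upsilon$ and $|\kappa(s)-\rho_d|\le\upsilon+\lambda$. Hence $|r-\rho_d|\le3\upsilon+3\lambda\le6\lambda$, and
\[
 |x+\rho_d\xs|\le|r-\rho_d|+|\hat x+\xs|\le6\lambda+\sqrt{2\lambda}\le\eta .
\]
This proves~(ii).
\end{proof}

\section{Discussion and Conclusion}
\label{sec:discussion}

We have shown that one Gaussian projection layer is enough for stable recovery and a benign landscape with a deep convolutional prior. The later layers may have arbitrary nondegenerate filters. When the filters are Gaussian, the critical points are confined to the same two regions as for fully connected networks, and the number of channels can be independent of the latent dimension. The proof rests on a Lipschitz bound for the error on the switching neurons. Theorem~\ref{thm:main} does not involve the measurements, so it may also be useful for phase retrieval and other nonlinear observation models.

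Our results leave three questions unanswered. The width $n_1$ in Theorem~\ref{thm:gauss} is exponential in the depth, because $L$ is a product of operator norms. A polynomial dependence is known for dense layers~\cite{cocola}, and we do not know whether it is possible with few channels. Biases are covered only when the latent norm is fixed, since without homogeneity the radial part of the population loss may have additional critical points. Finally, the first layer is dense and Gaussian throughout. Our theorems therefore do not cover generators whose projection layer is also trained, or whose latent variable is itself a spatial feature map.

\end{document}
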